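# The tagged particle in one-dimensional zero-range processes: a short proof by exchanging labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the nonequilibrium invariance principle of Jara, Landim and Sethuraman for a tagged particle in a one-dimensional mean-zero zero-range process. Nearby particles meet quickly, and particles on the same site are interchangeable. Hence the expected future of a particle is a Lipschitz function of its position. A second-moment identity then deduces the theorem from the bulk hydrodynamics of the unlabelled system. No spectral gap, equivalence of ensembles or local central limit theorem is used.

## 1. Introduction

### The model

Let $\mathbb T_N=\mathbb Z/N\mathbb Z$ and $\mathbb T=\mathbb R/\mathbb Z$, and fix $T<\infty$. Let $p$ be an irreducible mean-zero probability on $\mathbb Z$, supported in $[-R,R]$, with variance $\sigma^2$. Let $g:\mathbb N_0\to\mathbb R_+$ satisfy $g(0)=0$ and, for some $a\ge1$,
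$$
a^{-1}\le h(k):=g(k)/k\le a\qquad(k\ge1).\tag{1}
$$

Particles $1,\dots,n$ have positions $X^i_t\in\mathbb Z$, read modulo $N$ when they denote sites. Let $\xi_t(x)$ be the number of particles at $x\in\mathbb T_N$. Particle $i$ jumps by $z$ at rate
$$
N^2p(z)\,h(\xi_t(X^i_t)).
$$
Thus $\xi_t$ is the zero-range process with rate $g$, on the diffusive time scale.

For $\lambda\ge0$, define a probability on $\mathbb N_0$ by
$$
\mu_\lambda(k)=\frac{1}{Z(\lambda)}\,\frac{\lambda^k}{g(1)\cdots g(k)} .
$$
Since $\sum_k g(k)\mu_\lambda(k)=\lambda$, the mean of $\mu_\lambda$ lies in $[\lambda/a,a\lambda]$. This mean is smooth in $\lambda$. Its derivative is positive: it is the variance divided by $\lambda$ for $\lambda>0$, and $1/g(1)$ at $0$. Let $\varphi:\mathbb R_+\to\mathbb R_+$ be the inverse function, and put
$$
\psi(r)=\varphi(r)/r,\qquad \psi(0)=g(1).
$$
Then $\varphi$ and $\psi$ are smooth, $\varphi'>0$, and $a^{-1}\le\psi\le a$.

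Fix a continuous profile $\rho_0:\mathbb T\to[0,\infty)$, which may vanish. The variables $\xi_0(x)$ are independent. For $x\ne0$, $\xi_0(x)$ has law $\mu_{\varphi(\rho_0(x/N))}$. At the origin we use the size-biased law $k\,\mu_{\varphi(\rho_0(0))}(k)/\rho_0(0)$, with $\xi_0(0)=1$ if $\rho_0(0)=0$. The tagged particle is particle $1$, and $X^1_0=0$.

Let $\rho_t(u)=\rho(t,u)$ solve the hydrodynamic equation
$$
\partial_t\rho=\tfrac{\sigma^2}{2}\,\partial_u^2\varphi(\rho),\qquad \rho(0,\cdot)=\rho_0.\tag{2}
$$

**Theorem 1.** *The process $Y^N_t=X^1_t/N$, $0\le t\le T$, converges in law, in the uniform topology, to the solution of*
$$
dY_t=\sigma\sqrt{\psi(\rho(t,Y_t))}\,dB_t,\qquad Y_0=0,\tag{3}
$$
*where $B$ is a standard Brownian motion. Jointly, the empirical measure seen from the tagged particle,*
$$
\hat\pi_t=\frac1N\sum_{x\in\mathbb T_N}\xi_t(X^1_t+x)\,\delta_{x/N},
$$
*converges in law in $D([0,T],\mathcal M_+(\mathbb T))$ to $\rho(t,Y_t+u)\,du$.*

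### Previous results

Theorem 1 is due to Jara, Landim and Sethuraman [5, Theorems 2.2 and 2.3]. They assume that $g$ is positive on $\{1,2,\dots\}$, that it is Lipschitz, and that $\inf_k\,(g(k+b)-g(k))>0$ for some $b$. These conditions imply (1). They write the proof for symmetric $p$ and note that it extends to irreducible mean-zero $p$. The arXiv version of [5] prints (2) without the factor $1/2$; the case $g(k)=k$ shows that (2) is the normalization matching the generator.

The main difficulty is to replace the jump rate $h(\xi_t(X^1_t))$ by $\psi(\rho(t,Y^N_t))$ with no spatial average available. In [5] this is done by local one-block and two-block estimates for the process seen from the tagged particle, followed by a global replacement lemma for that process. The local estimates require the spectral gap theorem of Landim, Sethuraman and Varadhan [9] and an equivalence of ensembles, both uniformly in the density.

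The sequel [6] treats attractive sublinear rates, again through spectral gaps and local block estimates. Hudiani, Landim and Sethuraman [4] treat a Sinai-type random environment. Seo and Tsunoda [11] prove a super-exponential replacement at a fixed site, with the same hierarchy of block averages. I know of no earlier proof of Theorem 1 simpler than that of [5].

For other models, Rezakhanlou [10] obtained the limit of a randomly chosen particle in symmetric exclusion. Grigorescu [2] obtained the limit of a given particle among locally interacting Brownian motions. Collision times of the tagged particle already play a role in [2], and I claim no novelty for the principle that identical particles can be interchanged when they meet.

### What is new

The contribution is the proof of the local replacement. It has three elementary steps.

1. Two particles at distance $d$ meet in expected time at most $Cd/N$.
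2. Hence the expected future replacement error of a particle is a Lipschitz function of its macroscopic position.
3. We use this function as a test function in the bulk hydrodynamic limit. It is then small in mean square, and therefore small at every particle.

These steps take the place of Sections 5 and 6 of [5] and of the results from [9] used there. We never use the invariant measures or the Dirichlet form of the process seen from the tagged particle. The argument needs only (1), and it covers non-symmetric $p$ directly.

The proof is in Sections 3–5. Its only input about particle systems is the classical bulk limit, Proposition 2, which involves no tagged particle. The textbook proof of that result is written for symmetric jumps and Lipschitz rates, so the appendix proves it from scratch under our hypotheses.

Constants $C$ may depend on $g,p,\rho_0,T$, but never on $N$.

## 2. Standard inputs

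We use two classical facts about the limit equations.

* Equation (2) is uniformly parabolic on bounded ranges of $\rho$. It has a unique solution that is continuous on $[0,T]\times\mathbb T$ and smooth for $t>0$, and $0\le\rho\le\max\rho_0$. Unless $\rho_0\equiv0$, the strong maximum principle gives $\rho>0$ for $t>0$. See [8] and [13, Section 3.1].
* A stochastic differential equation without drift, whose diffusion coefficient is continuous, bounded and bounded away from zero, has a unique solution in law [12, Theorem 7.2.1]. This applies to (3).

For a function $G$ and a signed measure $\alpha$ on $\mathbb T$, write $\langle\alpha,G\rangle=\int G\,d\alpha$ and
$$
\|G\|_{\rm Lip}=\max\{\|G\|_\infty,\operatorname{Lip}G\},\qquad 
\|\alpha\|_*=\sup_{\|G\|_{\rm Lip}\le1}|\langle\alpha,G\rangle| .
$$
The norm $\|\cdot\|_*$ metrizes weak convergence of positive measures. We identify a density with its measure. Define the empirical density and the empirical jump rate by
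$$
\pi_t=\frac1N\sum_x\xi_t(x)\,\delta_{x/N},\qquad 
\gamma_t=\frac1N\sum_x g(\xi_t(x))\,\delta_{x/N}.
$$

**Proposition 2 (bulk limit).** *As $N\to\infty$,*
$$
\mathbb E\sup_{t\le T}\|\pi_t-\rho_t\|_*\to0,\qquad 
\mathbb E\int_0^T\|\gamma_t-\varphi(\rho_t)\|_*\,dt\to0 .
$$

This is the hydrodynamic limit together with the usual, spatially averaged, replacement lemma ([3], [7, Chapter 5]). It is proved in the appendix.

Put $\kappa_t=\gamma_t-\psi(\rho_t)\pi_t$. Since $\varphi(r)=r\psi(r)$,
$$
\kappa_t=(\gamma_t-\varphi(\rho_t))-\psi(\rho_t)(\pi_t-\rho_t).
$$
For each $t>0$ the function $\psi(\rho_t)$ is Lipschitz, so the expected norm of the last term tends to $0$. That expected norm is also at most $a(\mathbb E[n/N]+\max\rho_0)\le C$. Dominated convergence gives
$$
\omega_N:=\mathbb E\int_0^T\|\kappa_t\|_*\,dt\longrightarrow0.\tag{4}
$$

## 3. Two particles meet quickly

**Lemma 3.** *Start from any configuration in which particles $i$ and $j$ are at distance $d$ on $\mathbb T_N$. The expected time until they occupy the same site is at most $Cd/N$.*

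*Proof.* Assume $d\ge1$. Let $D\in\{0,\dots,N-1\}$ be $X^i-X^j$ modulo $N$, and write $h^i=h(\xi(X^i))$. While $R<D<N-R$, no jump makes $D$ wrap around. Since $p$ has mean zero, the nonnegative process $D(N-D)$ then has drift
$$
-N^2\sigma^2(h^i+h^j)\le-2N^2\sigma^2/a .
$$
Its initial value is at most $dN$. By optional stopping,
$$
\mathbb E[\text{time until the distance is at most }R]\le \frac{a}{2\sigma^2}\,\frac dN.\tag{5}
$$

By irreducibility, there is $b$ such that each integer in $[-R,R]$ is a sum of at most $b$ elements of the support of $p$. Starting from distance at most $R$, define a *round* as follows: wait for $b$ jumps of the pair, and then wait until the distance is again at most $R$.

The pair jumps at total rate at least $2N^2/a$, and after $b$ jumps its distance is at most $(b+1)R$. By (5), a round has expected duration at most $C/N$, whatever the configuration at its start.

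At all times, jumps of particle $i$ by $z$ account for at least the fraction $p(z)/(2a^2)$ of the pair's total rate. So in each round, with conditional probability at least some $q>0$ independent of $N$, particle $i$ walks to the site of $j$ before $j$ moves. Round $k$ is therefore needed with probability at most $(1-q)^{k-1}$. The expected meeting time is at most $Cd/N+C/(qN)$, which proves the lemma. ∎

## 4. The jump rate of the tagged particle

Define the replacement error of particle $i$ by
$$
V^i_s=h(\xi_s(X^i_s))-\psi(\rho(s,X^i_s/N)).
$$
It satisfies $|V^i_s|\le a$. Since $kh(k)=g(k)$,
$$
\frac1N\sum_{i=1}^nV^i_s\,\delta_{X^i_s/N}=\kappa_s.\tag{6}
$$

Let $(\mathcal F_s)$ be the filtration of the labelled system. Fix $t\le T$, and for $s\le t$ define the expected future error
$$
U^i_s=\mathbb E\Big[\int_s^tV^i_r\,dr\,\Big|\,\mathcal F_s\Big].
$$
The dynamics is Markov and invariant under relabelling. Hence
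$$
U^i_s=U(s,\xi_s,X^i_s\bmod N)\tag{7}
$$
for a single deterministic function $U$, continuous in $s$, that does not depend on $i$.

**Lemma 4.** *There are functions $G_s:\mathbb T\to\mathbb R$, determined by $(s,\xi_s)$, such that $\|G_s\|_{\rm Lip}\le C$ and $U^i_s=G_s(X^i_s/N)$ for all $i$.*

*Proof.* Let $\tau$ be the first time in $[s,t]$ at which particles $i$ and $j$ share a site, with $\tau=t$ if there is none. Then $U^i_\tau=U^j_\tau$: this follows from (7) if they share a site, and both sides vanish if $\tau=t$.

The process $U^i_s+\int_0^sV^i_r\,dr$ is a bounded martingale, and likewise for $j$. By optional stopping and Lemma 3,
$$
|U^i_s-U^j_s|
=\Big|\mathbb E\Big[\int_s^\tau(V^i_r-V^j_r)\,dr\,\Big|\,\mathcal F_s\Big]\Big|
\le2a\,\mathbb E[\tau-s\mid\mathcal F_s]
\le C\,\frac{\operatorname{dist}(X^i_s,X^j_s)}N .
$$
Also $|U^i_s|\le aT$. Define $G_s$ by linear interpolation between consecutive occupied sites. ∎

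**Proposition 5 (local replacement).** *For every $t\le T$,*
$$
\lim_{N\to\infty}\mathbb E\Big[\Big(\int_0^tV^1_s\,ds\Big)^2\Big]=0 .
$$

*Proof.* If $\rho_0\equiv0$, the tagged particle is alone and $V^1=g(1)-\psi(0)=0$. So assume $\rho_0\not\equiv0$.

Jensen's inequality, followed by expanding the square and conditioning at the earlier time, gives
$$
(U^i_s)^2\le\mathbb E\Big[\Big(\int_s^tV^i_r\,dr\Big)^2\,\Big|\,\mathcal F_s\Big]
=2\,\mathbb E\Big[\int_s^tV^i_r\,U^i_r\,dr\,\Big|\,\mathcal F_s\Big].\tag{8}
$$
Sum over $i\le n$, noting that $n$ is $\mathcal F_0$-measurable. Divide by $N$ and take expectations. By (6), Lemma 4 and (4),
$$
\mathbb E\langle\pi_s,G_s^2\rangle\le2\,\mathbb E\int_s^t\langle\kappa_r,G_r\rangle\,dr\le C\omega_N .
$$
The randomness of $G_r$ causes no difficulty, because $\|\kappa_r\|_*$ controls all Lipschitz test functions at once.

Fix $s\in(0,t]$. Since $\|G_s^2\|_{\rm Lip}\le C$, Proposition 2 gives
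$$
\big(\min_{\mathbb T}\rho_s\big)\;\mathbb E\int_{\mathbb T}G_s^2\,du\le C\omega_N+C\,\mathbb E\|\pi_s-\rho_s\|_*\longrightarrow0 .
$$
The minimum is positive, so $\mathbb E\|G_s\|_{L^2}\to0$. For $0<\delta<1$, averaging over an arc of length $\delta$ gives
$$
\|G_s\|_\infty\le C\delta+\delta^{-1/2}\|G_s\|_{L^2}.
$$
Therefore $\mathbb E\|G_s\|_\infty\to0$.

Finally, use the identity in (8) with $i=1$ and $s=0$. By dominated convergence,
$$
\mathbb E\Big[\Big(\int_0^tV^1_r\,dr\Big)^2\Big]\le2a\int_0^t\mathbb E\|G_r\|_\infty\,dr\longrightarrow0 .\qquad∎
$$

## 5. Proof of Theorem 1

Since $p$ has mean zero, $Y^N$ is a martingale. Its jumps have size at most $R/N$, and its predictable quadratic variation is
$$
\langle Y^N\rangle_t=\sigma^2\int_0^th(\xi_s(X^1_s))\,ds
=\sigma^2\int_0^t\psi(\rho(s,Y^N_s))\,ds+\sigma^2\int_0^tV^1_s\,ds.\tag{9}
$$
This is $a\sigma^2$-Lipschitz in $t$, so $(Y^N)$ is tight by Aldous's criterion. Every limit point $Y$ is continuous, because the jump sizes vanish. The number of jumps is dominated by a Poisson variable of mean $aN^2T$. The Burkholder–Davis–Gundy inequality therefore gives $\mathbb E\sup_{t\le T}|Y^N_t|^4\le C$.

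The martingales $Y^N_t$ and $(Y^N_t)^2-\langle Y^N\rangle_t$ are thus uniformly integrable in $N$, and the martingale property passes to the limit. The last term of (9) vanishes by Proposition 5, and $\psi\circ\rho$ is continuous. Hence
$$
Y_t\qquad\text{and}\qquad Y_t^2-\sigma^2\int_0^t\psi(\rho(s,Y_s))\,ds
$$
are martingales in the filtration of $Y$. By Lévy's characterization,
$$
B_t=\int_0^t\big(\sigma^2\psi(\rho(s,Y_s))\big)^{-1/2}\,dY_s
$$
is a Brownian motion, so $Y$ solves (3). By uniqueness in law, the whole sequence converges. Since the limit is continuous, the convergence holds in the uniform topology.

The norm $\|\cdot\|_*$ is translation invariant, so Proposition 2 gives
$$
\sup_{t\le T}\|\hat\pi_t-\rho(t,Y^N_t+\cdot)\|_*=\sup_{t\le T}\|\pi_t-\rho_t\|_*\longrightarrow0
$$
in probability. As $\rho$ is uniformly continuous, the path $t\mapsto\rho(t,y_t+\cdot)$ depends continuously on the path $y$ in the uniform topology. The joint convergence follows. ∎

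## Appendix. Proof of the classical bulk limit

Only the unlabelled process appears here. Step 1 is the entropy estimate of Guo, Papanicolaou and Varadhan [3]. Step 2 proves the averaged replacement lemma directly on a block of size $\epsilon N$. Step 3 applies to the particle system the usual $H^{-1}$ uniqueness argument for (2) (compare [1] and [7, Appendix 2]).

Let $\mu=\mu_1^{\otimes\mathbb T_N}$. The initial variables are independent, with uniformly bounded variances and uniformly bounded entropies relative to $\mu_1$. Consequently:

* $\langle\pi_0,G\rangle\to\int G\rho_0\,du$ in $L^2$ for continuous $G$. In particular, the conserved mass $n/N$ is bounded in $L^2$.
* The law of $\xi_0$ has entropy at most $CN$ relative to $\mu$.

### Step 1. Entropy bounds

For a function $F$ of the configuration, let $F_x(\xi)$ be its value after one particle is added at $x$. Since $g(k)\mu_1(k)=\mu_1(k-1)$,
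$$
E_\mu[g(\xi(x))F]=E_\mu[F_x].\tag{10}
$$
Let $f^t$ be the density of the law of $\xi_t$ with respect to $\mu$. By (10) and the inequality $b\log(c/b)\le c-b-(\sqrt c-\sqrt b)^2$,
$$
\frac d{dt}E_\mu[f^t\log f^t]
=N^2\sum_{x,z}p(z)\,E_\mu\Big[f^t_x\log\frac{f^t_{x+z}}{f^t_x}\Big]
\le-N^2\mathcal D(f^t),
$$
where
$$
\mathcal D(f)=\sum_{x,z}p(z)\,\big\|\sqrt{f_{x+z}}-\sqrt{f_x}\big\|_{L^2(\mu)}^2 .
$$
To justify the computation, perform it on each finite class with a fixed number of particles, integrate in time, and sum over the classes.

Let $f$ be the average of $f^t$ over $t\in[0,T]$ and over all translations. Write $E_f$ for expectation under $f\,d\mu$. By convexity, $E_\mu[f\log f]\le CN$ and $\mathcal D(f)\le C/N$.

The summands of $\mathcal D(f)$ do not depend on $x$, so each is at most $C/N^2$. Irreducibility and the triangle inequality give $\|\sqrt{f_x}-\sqrt{f_y}\|_{L^2(\mu)}\le C|x-y|/N$. Also $E_\mu f_x=E_f\,g(\xi(x))\le a\,\mathbb E[n/N]$. Using Cauchy–Schwarz, we obtain
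$$
E_\mu f_x\le C,\qquad E_\mu|f_x-f_y|\le C|x-y|/N.\tag{11}
$$

Since $\mu_1(k)\le a^k/k!$, we have $\sum_k\mu_1(k)k^{k/2}<\infty$. The entropy inequality, applied to $\frac12\sum_x\xi(x)\log\xi(x)$, gives
$$
E_f[\xi(0)\log\xi(0)]\le C.\tag{12}
$$

### Step 2. Averaged replacement

Let $0<\epsilon<1$ and $\ell=\lfloor\epsilon N\rfloor$. Let $m_k$ be the fraction of the sites $1,\dots,\ell$ that hold exactly $k$ particles. For this or any other probability $m$ on $\mathbb N_0$ with finite mean, put
$$
\bar m=\sum_kk\,m_k,\qquad 
\Phi(m)=\sum_k m_k\,k\log k,\qquad 
\Delta(m)=\Big|\sum_kg(k)m_k-\varphi(\bar m)\Big| .
$$
We claim that
$$
\lim_{\epsilon\to0}\limsup_{N\to\infty}E_f\,\Delta(m)=0.\tag{13}
$$

For $j,k\ge0$, consider the bounded function
$$
W=W^{jk}=g(k+1)\,m_{k+1}m_j-g(j+1)\,m_km_{j+1}.
$$
It is the average over $x,y\in\{1,\dots,\ell\}$ of
$$
g(\xi(x))\mathbf 1\{\xi(x)=k+1,\ \xi(y)=j\}-g(\xi(y))\mathbf 1\{\xi(x)=k,\ \xi(y)=j+1\}.
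$$
Multiply this expression by $fW$ and integrate against $\mu$. For $x\ne y$, identity (10) turns the result into
$$
E_\mu\big[\mathbf 1\{\xi(x)=k,\ \xi(y)=j\}\,(f_xW_x-f_yW_y)\big].
$$
We have $|W_x-W_y|\le C_{jk}/\ell$, and the terms with $x=y$ contribute at most $C_{jk}/\ell$ to the average. Hence (11) gives
$$
E_f[(W^{jk})^2]\le C_{jk}(\epsilon+1/\ell).\tag{14}
$$

Suppose that all the $W^{jk}$ vanish at a probability $m$. Choose $j$ with $m_j>0$ and put $\lambda=g(j+1)m_{j+1}/m_j$. Then $g(k+1)m_{k+1}=\lambda m_k$ for all $k$. So $m=\mu_\lambda$ and $\Delta(m)=0$.

Now fix $\delta>0$. We have $\Delta(m)\le a\bar m$ and, by Jensen's inequality, $\Phi(m)\ge\bar m\log\bar m$. So there is $A$ such that $\Delta\le\delta\Phi$ on $\{\Phi>A\}$.

The set $\{\Phi\le A\}$ is weakly compact, and $\Delta$ is continuous on it by uniform integrability. Its relatively open subsets $\{\Delta<\delta+L\sum_{j,k\le L}(W^{jk})^2\}$ increase with $L$. They cover it, because $\Delta$ vanishes wherever all the $W^{jk}$ do. Thus, for some $L$ and all $m$,
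$$
\Delta\le\delta(1+\Phi)+L\sum_{j,k\le L}(W^{jk})^2 .
$$
By (12) and (14), the upper limit in (13) is at most $C\delta$. This proves (13).

### Step 3. Monotonicity

Put $\alpha_t=\pi_t-\rho_t$ and $\beta_t=\gamma_t-\varphi(\rho_t)$. Their total variations are at most $C(1+n/N)$.

Let $G$ be smooth. Since $p$ has mean zero, Taylor's formula shows that $\langle\pi_t,G\rangle$ has drift $\frac{\sigma^2}2\langle\gamma_t,G''\rangle+O(n/N^2)$. Its martingale part has predictable quadratic variation $O(n/N^2)$. By (2) and Doob's inequality,
$$
\sup_{t\le T}\Big|\langle\alpha_t,G\rangle-\frac{\sigma^2}2\int_0^t\langle\beta_s,G''\rangle\,ds\Big|\longrightarrow0\quad\text{in }L^2.\tag{15}
$$

Let $(e_k)_{k\ge0}$ be the real orthonormal trigonometric basis, ordered by frequency. Then $\frac{\sigma^2}2e_k''=-c_ke_k$ with $c_k\ge0$. Apply (15) with $G=e_k$, multiply by $\langle\beta_t,e_k\rangle$ and integrate:
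$$
\mathbb E\int_0^T\langle\alpha_t,e_k\rangle\langle\beta_t,e_k\rangle\,dt
=-\frac{c_k}2\,\mathbb E\Big[\Big(\int_0^T\langle\beta_t,e_k\rangle\,dt\Big)^2\Big]+o(1)\le o(1).\tag{16}
$$

Let $I_u$ be the half-open arc of length $\ell/N$ centred at $u$. It contains exactly $\ell$ points $x/N$. Put
$$
w(t,u)=\frac{\alpha_t(I_u)}{|I_u|},\qquad v(t,u)=\frac{\beta_t(I_u)}{|I_u|},
$$
and write $\iint$ for integration over $[0,T]\times\mathbb T$. Averaging over these arcs multiplies the $k$-th Fourier coefficient by a real number of modulus at most $C_\epsilon/(1+k)$. The left side of (16) is bounded uniformly in $k$ and $N$. Parseval's identity therefore gives, for each $\epsilon$,
$$
\limsup_{N\to\infty}\mathbb E\iint wv\le0.\tag{17}
$$

Let $\bar\rho$ be the average of $\rho_t$ over $I_u$, so that $\bar\rho+w$ is the block average of $\xi_t$. Put $v_0=\varphi(\bar\rho+w)-\varphi(\bar\rho)$. By (13), the definition of $f$, and the uniform continuity of $\rho$,
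$$
\lim_{\epsilon\to0}\limsup_{N\to\infty}\mathbb E\iint|v-v_0|=0.\tag{18}
$$

Let $M=\max\rho_0$ and $K=1+a^2M$, and let $\Lambda\ge1$ bound $\varphi'$ on $[0,M+K]$. There are two cases.

* If $w>K$, then $v\ge w/a-aM>0$, so $|v|\le wv$.
* Otherwise $|w|\le K$. Since $\varphi$ is increasing, $v_0^2\le\Lambda wv_0\le\Lambda(wv+K|v-v_0|)$.

Let $0<\delta\le1$. Using $|v_0|\le\delta+v_0^2/\delta$ in the second case, we get in both cases
$$
|v|\le\delta+|v-v_0|+\frac\Lambda\delta\big(wv+K|v-v_0|\big).
$$
Since $\delta$ is arbitrary, (17) and (18) imply $\lim_{\epsilon\to0}\limsup_N\mathbb E\iint|v|=0$.

Averaging a $1$-Lipschitz function over $I_u$ changes it by at most $\epsilon$. Hence
$$
\|\beta_t\|_*\le\int_{\mathbb T}|v(t,u)|\,du+C\epsilon(1+n/N).
$$
This proves the second assertion of Proposition 2.

By (15), it follows that $\mathbb E\sup_t|\langle\alpha_t,G\rangle|\to0$ for each smooth $G$. By Arzelà–Ascoli, the set $\{\|G\|_{\rm Lip}\le1\}$ can be uniformly approximated, to any accuracy, by finitely many smooth functions. With the bound on the total variation of $\alpha_t$, this proves the first assertion. ∎
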